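\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\iO}{\int_{\Omega}}
\newcommand{\ist}{\int_s^t\!\!\int_{\Omega}}

\title[Boundedness and equilibration with porous medium diffusion]{A short proof of boundedness and exponential equilibration for reaction-diffusion systems with porous medium diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the two main theorems of Fellner, Latos and Tang on mass dissipating reaction-diffusion systems with porous medium diffusion. Under their conditions on the exponents, a duality estimate on time intervals of length one and a single Moser iteration show that every weak solution is bounded. The bound is uniform in time, whereas the original one grows polynomially.

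For a single reversible reaction, we then obtain exponential convergence to equilibrium in $L^p(\Omega)$, $1\le p<\infty$, with explicit constants. After all concentrations are raised to a common power, a linear entropy-entropy production inequality follows from Poincar\'e's inequality. No logarithmic Sobolev inequality, indirect diffusion estimate or preliminary algebraic decay is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main results}
Let $\Omega\subset\mathbb R^d$ be a bounded domain of class $C^{2+\epsilon}$ with outer normal $\vec n$, rescaled so that $|\Omega|=1$. This article is concerned with nonnegative solutions $u=(u_1,\ldots,u_S)$ of
\begin{equation}\label{S}\tag{S}
\begin{cases}
\partial_tu_i-d_i\Delta(u_i^{m_i})=f_i(u), & x\in\Omega,\ t>0,\\
\nabla(u_i^{m_i})\cdot\vec n=0, & x\in\partial\Omega,\ t>0,\\
u_i(x,0)=u_{i,0}(x), & x\in\Omega,
\end{cases}
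\qquad i=1,\ldots,S,
\end{equation}
where $d_i>0$ and $m_i>1$. The reaction terms are locally Lipschitz and have the following properties on $[0,\infty)^S$.
\begin{itemize}
\item[(i)] Polynomial growth: for some $\nu\ge1$ and $C_f>0$,
\begin{equation}\label{G}\tag{G}
|f_i(u)|\le C_f(1+|u|^\nu).
\end{equation}
\item[(ii)] Dissipation of mass: for some weights $\lambda_i>0$,
\begin{equation}\label{M}\tag{M}
\sum_{i=1}^S\lambda_if_i(u)\le0.
\end{equation}
\item[(iii)] Quasi-positivity:
\begin{equation}\label{P}\tag{P}
f_i(u)\ge0\quad\text{whenever } u_i=0.
\end{equation}
\end{itemize}
Write $Q_T=\Omega\times(0,T)$. By a \emph{weak solution} we mean a nonnegative $u\in C([0,\infty);L^1(\Omega))^S$ such that, for all $i$ and $T>0$, the functions $u_i^{m_i}$ and $f_i(u)$ lie in $L^1(Q_T)$ and
\begin{equation}\label{weak}
-\iO u_{i,0}\psi(0)-\int_{Q_T}\big(u_i\partial_t\psi+d_iu_i^{m_i}\Delta\psi\big)=\int_{Q_T}f_i(u)\psi
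\end{equation}
whenever $\psi\in C^{2,1}(\ol\Omega\times[0,T])$, $\nabla\psi\cdot\vec n=0$ on $\partial\Omega$ and $\psi(T)=0$.

For $m_i>\nu-1$, global solutions were constructed by Laamri and Pierre \cite{LP17} under Dirichlet conditions, and by Fellner, Latos and Tang \cite[Theorem 1.1]{FLT} for \eqref{S}. The latter are weak solutions in the above sense. The first main result of \cite{FLT}, Theorem 1.2 there, bounds them in $L^\infty(Q_T)$ by a polynomial in $T$. We prove it in the following stronger form.

\begin{theorem}[Uniformly bounded weak solutions]\label{T1}\hfill\\
Assume \eqref{G}, \eqref{M} and \eqref{P}, let $0\le u_{i,0}\in L^\infty(\Omega)$, and suppose that
\begin{equation}\label{cond}
m_i>1\quad\text{and}\quad m_i>\nu-\min\Big\{1,\frac4{d+2}\Big\}\qquad\text{for all } i=1,\ldots,S.
\end{equation}
Then there is an explicit constant $K$ such that every weak solution of \eqref{S} satisfies
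\[
\|u_i(t)\|_{L^\infty(\Omega)}\le K\qquad\text{for all } t\ge0,\quad i=1,\ldots,S.
\]
In particular, weak solutions are locally H\"older continuous in $\Omega\times(0,\infty)$.
\end{theorem}

\begin{remark}[Existence]
Our proofs use neither \eqref{P} nor the way in which a solution was constructed. In fact, Theorem \ref{T1} also yields existence. Replace $f(u)$ by $\chi(u_+)f(u_+)$, where $0\le\chi\le1$ is a smooth cut-off equal to $1$ on $[0,K]^S$. The new reaction terms are bounded and globally Lipschitz. Hence the $L^1$-contraction property of the porous medium equation \cite{Vaz07} and Picard iteration give a global solution, which is nonnegative by \eqref{P}. As the constants in \eqref{G} and \eqref{M} are unchanged, it stays below $K$ and solves \eqref{S}.
\end{remark}

For linear diffusion, systems with \eqref{M} and \eqref{P} are surveyed in \cite{Pie10}. Time-uniform bounds in that case can be found in \cite{CMT,FMT}, and a short existence proof for the four species system in \cite{BDD}. The basic tool is Pierre's duality estimate, which was extended to porous medium diffusion in \cite{LP17}, see also \cite{LPe}. From this estimate, \cite{FLT} reaches boundedness in three stages: an iteration for the scalar equation, a second iteration for the system, and a separate passage from $L^p$ to $L^\infty$. We run instead one iteration of Moser--Alikakos type \cite{Mos64,Ali79} on the system itself. Uniformity in time comes from the observation that the duality estimate controls a power $m_i+1>2$ of the solution by its square at an earlier time. It therefore contracts from one time interval to the next.

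\medskip
The second main result of \cite{FLT} deals with the reversible reaction
\[
\alpha_1\mathcal A_1+\cdots+\alpha_M\mathcal A_M\leftrightharpoons\beta_1\mathcal B_1+\cdots+\beta_N\mathcal B_N,\qquad\alpha_i,\beta_j\in[1,\infty),
\]
with both rate constants normalised to one. We collect the $S=M+N$ concentrations in $u=(a,b)$ and put
\[
R(u)=a^\alpha-b^\beta=\prod_{i=1}^Ma_i^{\alpha_i}-\prod_{j=1}^Nb_j^{\beta_j},\qquad\gamma=(\alpha_1,\ldots,\alpha_M,-\beta_1,\ldots,-\beta_N).
\]
The law of mass action leads to
\begin{equation}\label{R}\tag{R}
\partial_tu_i-d_i\Delta(u_i^{m_i})=-\gamma_iR(u),\qquad i=1,\ldots,S,
\end{equation}
with the boundary and initial conditions of \eqref{S}. This system satisfies \eqref{P}, \eqref{M} with the weights $1/(M\alpha_i)$ and $1/(N\beta_j)$, and \eqref{G} with
\begin{equation}\label{nu}
\nu=\max\Big\{\sum_{i=1}^M\alpha_i,\ \sum_{j=1}^N\beta_j\Big\}.
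\end{equation}
The vector $\ol u(t)$ of spatial averages stays on the line $\ol u_0+\mathbb R\gamma$. Equivalently, the masses $M_{ij}=\beta_j\ol a_i+\alpha_i\ol b_j$ are conserved. If they are all positive, this line meets $[0,\infty)^S$ in a segment along which $R$ increases strictly from a negative to a positive value. The zero of $R$ on the segment is the equilibrium $u_\infty=(a_\infty,b_\infty)\in(0,\infty)^S$, and the conservation laws become
\begin{equation}\label{cons}
\ol u-u_\infty\in\mathbb R\gamma.
\end{equation}

Convergence to $u_\infty$ is usually proved by the entropy method, see \cite{DF06,FT17,FT18} for linear diffusion. One compares the relative entropy
\[
E[u]=\sum_{i=1}^S\iO h_i(u_i),\qquad h_i(r)=r\ln\frac r{u_{i,\infty}}-r+u_{i,\infty},
\]
with its production, which is formally
\[
-\frac d{dt}E[u]=\sum_{i=1}^Sd_im_i\iO u_i^{m_i-2}|\nabla u_i|^2+\iO(a^\alpha-b^\beta)\ln\frac{a^\alpha}{b^\beta}.
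\]
In \cite{FLT}, the gradient terms are estimated by a generalised logarithmic Sobolev inequality \cite{MM18}, whose constant degenerates when an average $\ol u_i$ is small. Such states are handled by an indirect diffusion inequality and several case distinctions. This gives algebraic decay, and exponential decay follows in a second stage, once all averages are bounded below. Fellner, Fischer, Kniely and Tang \cite{FFKT23} later treated complex balanced networks without boundary equilibria, a much wider class than \eqref{R}. They avoid indirect diffusion, but keep the generalised logarithmic Sobolev inequalities, the reduction to linear diffusion and the two stages of decay.

Our approach is to work with one large power $u^k=(u_1^k,\ldots,u_S^k)$, in place of the square roots customary for linear diffusion. By Theorem \ref{T1}, the entropy production controls $\nabla u^k$ in $L^2$ with a constant that does not degenerate. Since $R$ is a difference of two monomials, it also controls $R(u^k)=(a^\alpha)^k-(b^\beta)^k$. Finally, nothing is lost in returning from $u^k$ to $u$, provided that we do so only when comparing with the positive vector $u_\infty$. This gives a linear entropy-entropy production inequality at all times, and hence \cite[Theorem 1.3]{FLT}:

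\begin{theorem}[Exponential convergence to equilibrium]\label{T2}\hfill\\
Consider \eqref{R} with nonnegative initial data in $L^\infty(\Omega)$ and masses $M_{ij}>0$. Assume \eqref{cond} with $\nu$ given by \eqref{nu}. Then every weak solution satisfies, for $1\le p<\infty$,
\[
\sum_{i=1}^S\|u_i(t)-u_{i,\infty}\|_{L^p(\Omega)}\le C_p\,e^{-\omega t/\max\{p,2\}}\qquad\text{for all } t\ge0,
\]
with explicit constants $C_p$ and $\omega>0$, see \eqref{final}.
\end{theorem}

\noindent{\bf Notation:}
\begin{itemize}
\item The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. We write $\ol w=\iO w$, so that $\ol w^{\,k}$ is the $k$-th power of the average. Powers of vectors with a scalar exponent are taken componentwise.
\item $C_\Omega$ is the constant in Poincar\'e's inequality $\|w-\ol w\|\le C_\Omega\|\nabla w\|$.
\item $C$ stands for computable constants depending only on $d$, $S$, $d_i$, $m_i$, $\lambda_i$, $\nu$, $C_f$, $\|u_{i,0}\|_\infty$ and the Poincar\'e and Sobolev constants of $\Omega$. They never depend on time.
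\end{itemize}

\medskip
\noindent{\bf Organisation of the paper:} Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{sec:bound} and \ref{sec:conv}. Section \ref{sec:test} justifies the use of nonlinear test functions for arbitrary weak solutions. From the theory of the scalar porous medium equation, the proofs quote only solvability for bounded data and, as in \cite{FLT}, the H\"older continuity of bounded solutions.

\section{Uniform boundedness and local continuity}\label{sec:bound}
Throughout this section, $u$ is a weak solution and the assumptions of Theorem \ref{T1} hold.

We regularise with the Neumann heat semigroup $P_\eps=e^{\eps\Delta}$. It preserves positivity and integrals, is a strongly continuous contraction semigroup on $L^p(\Omega)$ for $p<\infty$, and maps $L^1(\Omega)$ boundedly into $\{w\in H^2\cap L^\infty:\nabla w\cdot\vec n=0\}$. Testing \eqref{weak} with Neumann eigenfunctions times functions of $t$ shows that
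\begin{equation}\label{reg}
P_\eps u_i(t)-P_\eps u_i(s)=d_i\Delta\int_s^tP_\eps(u_i^{m_i})+\int_s^tP_\eps f_i(u),\qquad0\le s\le t.
\end{equation}

\begin{lemma}[Time-uniform duality estimate]\label{duality}\hfill\\
For all $s\ge0$ and all $i$, we have $\int_s^{s+1}\!\iO u_i^{m_i+1}\le C$.
\end{lemma}
\begin{proof}
As in \cite{LP17,FLT}, set $Z=\sum_i\lambda_iu_i$ and $W=\sum_i\lambda_id_iu_i^{m_i}$. Since $ZW\ge\sum_i\lambda_i^2d_iu_i^{m_i+1}$ and $m_i>1$, Young's inequality gives the pointwise bounds
\begin{equation}\label{young}
\ol Z(0)\,W\le\tfrac12ZW+C,\qquad C_\Omega^2Z^2\le\tfrac12ZW+C.
\end{equation}
Fix $s$ with $Z(s)\in L^2(\Omega)$ and let $V(t)=\int_s^tP_\eps W$. By \eqref{reg} and \eqref{M},
\[
P_\eps Z(t)-\Delta V(t)\le P_\eps Z(s).
\]
Integration over $\Omega$ with $s=0$ shows that $\ol Z\le\ol Z(0)$ at all times. Multiplying instead by $P_\eps W=\partial_tV\ge0$ and integrating over $\Omega\times(s,t)$, we get
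\[
\ist P_\eps Z\,P_\eps W+\frac12\|\nabla V(t)\|^2\le\iO V(t)P_\eps Z(s)\le C_\Omega\|Z(s)\|\,\|\nabla V(t)\|+\ol Z(0)\ist W.
\]
We absorb the gradient and let $\eps\to0$ by Fatou's lemma. This shows that $y=\iO ZW$ is integrable on $(s,t)$. With $t=s+2$, the two bounds in \eqref{young} then give
\[
\int_s^{s+2}y\le C_\Omega^2\|Z(s)\|^2+C\le\frac12y(s)+C.
\]
This is trivially true also when $Z(s)\notin L^2(\Omega)$. Put $I_l=\int_l^{l+1}y$. The choice $s=0$ gives $I_0\le C$, and averaging over $s\in(l,l+1)$ gives
\begin{equation}\label{contract}
I_{l+1}\le\tfrac12I_l+C.
\end{equation}
Hence the sequence $(I_l)$ is bounded.
\end{proof}

\begin{remark}
In \cite[Lemma 5.1]{FLT}, a bound in $L^{m_i+1}(Q_T)$ is stated with a constant independent of $T$. Positive constant equilibria show that such a constant has to depend on $T$ under Neumann conditions. This is why we use intervals of fixed length.
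\end{remark}

The next lemma is what one obtains by multiplying the $i$-th equation by $H'(u_i)$ and integrating by parts. The approximation argument needed for weak solutions is given in Section \ref{sec:test}.

\begin{lemma}[Energy inequality]\label{energy}\hfill\\
Let $H\in C^1([0,\infty))$ be nonnegative and convex, and let $G$ be nondecreasing with $G(0)=0$. Suppose that $H'$ and $G$ are absolutely continuous on bounded intervals and that
\begin{equation}\label{GH}
G'(r)^2\le r^{m_i-1}H''(r)\qquad\text{for a.e. } r>0.
\end{equation}
Let $0\le s<t$. If $H(u_i(s))\in L^1(\Omega)$ and $G(u_i),\,f_i(u)H'(u_i)\in L^1(\Omega\times(s,t))$, then
\begin{equation}\label{en}
\iO H(u_i(t))+d_i\int_s^t\|\nabla G(u_i)\|^2\le\iO H(u_i(s))+\ist f_i(u)H'(u_i).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $m=\min_im_i$. We may assume $\nu\ge m$, since raising $\nu$ to $m$ preserves \eqref{G} and \eqref{cond}. Put $\sigma=\nu-m\in[0,1)$. Let $n=d$ if $d\ge3$, and let $n>2$ be a real number close to $2$ if $d\le2$. By \eqref{cond} we then have $\sigma<4/(n+2)$, and $H^1(\Omega)\hookrightarrow L^{2n/(n-2)}(\Omega)$. Define
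\[
\kappa=1+\frac2n,\qquad A=\max\{1,\max_i\|u_{i,0}\|_\infty\},\qquad v_i=(u_i-A)_+,
\]
\[
\Lambda(q)=1+\sum_{i=1}^S\sup_{s\ge0}\int_s^{s+1}\!\!\iO v_i^{q+\nu-1}.
\]
For $q_0=2-\sigma>1$ we have $q_0+\nu-1=m+1$, so $\Lambda(q_0)\le C$ by Lemma \ref{duality}.

\medskip
\noindent{\bf Step 1 (Gain of integrability).} We claim that, with $C_*\ge1$ independent of $q$,
\begin{equation}\label{gain}
\Lambda(\kappa q-\sigma)\le\big(C_*\,q\,\Lambda(q)\big)^\kappa\qquad\text{for all } q\ge q_0.
\end{equation}
Assume $\Lambda(q)<\infty$ and take
\[
H(r)=(r-A)_+^q,\qquad G(r)=c\,(r-A)_+^{(q+m-1)/2},\qquad c^2=\frac4{m^2}\Big(1-\frac1{q_0}\Big).
\]
Condition \eqref{GH} holds because $q+m-1\le mq$ and $(r-A)^{m-1}\le r^{m_i-1}$ for $r>A$. Let $z_i=v_i^{(q+m-1)/2}$. Each of the functions $v_i^q$, $z_i^2$ and $|f_i(u)|v_i^{q-1}$ is at most $C(1+\sum_jv_j^{q+\nu-1})$, with $C$ independent of $q$. Lemma \ref{energy} therefore yields
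\[
\|v_i(t)\|_q^q+d_ic^2\int_\tau^t\|z_i\|_{H^1}^2\le\|v_i(\tau)\|_q^q+Cq\Lambda(q),\qquad0\le\tau\le t\le\tau+2.
\]
Given $s\ge0$, there is a time $\tau\ge0$ in $[s-1,s]$ with $\|v_i(\tau)\|_q^q\le\Lambda(q)$. Indeed, we can take $\tau=0$ if $s\le1$, and otherwise we use $\int_{s-1}^s\|v_i\|_q^q\le\Lambda(q)$. Thus
\[
\sup_{s\le t\le s+1}\|v_i(t)\|_q^q+\int_s^{s+1}\|z_i\|_{H^1}^2\le Cq\Lambda(q).
\]
By the inequalities of H\"older and Sobolev,
\[
\iO v_i^{(\kappa q-\sigma)+\nu-1}=\iO z_i^2\,v_i^{2q/n}\le C\|z_i\|_{H^1}^2\big(\|v_i\|_q^q\big)^{2/n}.
\]
Integration over $(s,s+1)$ proves \eqref{gain}.

\medskip
\noindent{\bf Step 2 (Iteration).} The recursion $q_{l+1}=\kappa q_l-\sigma$ has the solution
\[
q_l=\frac{n\sigma}2+\theta\kappa^l,\qquad\theta=2-\frac{(n+2)\sigma}2,
\]
and $\theta>0$ precisely because $\sigma<4/(n+2)$. In particular $q_0\le q_l\le2\kappa^l$. Raising \eqref{gain} with $q=q_j$ to the power $\kappa^{-j-1}$, for $j<l$, we find
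\[
\Lambda(q_l)^{\kappa^{-l}}\le\Lambda(q_0)\prod_{j=0}^\infty(2C_*\kappa^j)^{\kappa^{-j}}\le C(2C_*)^{(n+2)/2}\kappa^{n(n+2)/4}=:B.
\]
So the norm of $v_i$ in $L^{q_l+\nu-1}(\Omega\times(s,s+1))$ is at most $B^{\kappa^l/(q_l+\nu-1)}$. Letting $l\to\infty$ gives
\[
u_i\le K:=A+B^{1/\theta}
\]
almost everywhere, and then for every $t$ by continuity in $L^1(\Omega)$.

Finally, Lemma \ref{energy} with $H(r)=r^2$ and $G(r)=\frac2{m_i+1}r^{(m_i+1)/2}$ shows that $u_i^{(m_i+1)/2}$, and hence $u_i^{m_i}$, lies in $L^2(0,T;H^1(\Omega))$. Bounded solutions of this class of a porous medium equation with bounded right hand side are locally H\"older continuous, see \cite{DiF85,PV93} and \cite[Chapter 7]{Vaz07}.
\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}
We now work under the assumptions of Theorem \ref{T2}, with $\nu$ as in \eqref{nu}. Let $K\ge1$ be the bound of Theorem \ref{T1}, enlarged so that $K\ge u_{i,\infty}$ for all $i$, and set
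\[
k=\frac{1+\max_im_i}2>1,\qquad D[u]=\|R(u)\|^2+\sum_{i=1}^S\|\nabla u_i^k\|^2.
\]
We show that $D$ controls the relative entropy and is controlled by the entropy production. We shall use twice that
\begin{equation}\label{elem}
|r-1|\le|r^k-1|\qquad\text{for } r\ge0.
\end{equation}
The conservation laws involve the average of $u_i$ and not that of $u_i^k$, so we first move the centre in Poincar\'e's inequality. Variants of this kind are familiar from the scalar Neumann problem, cf.\ \cite{AR81}.

\begin{lemma}[Poincar\'e's inequality for powers]\label{poincare}\hfill\\
If $w\ge0$ and $w^k\in H^1(\Omega)$, then $\|w^k-\ol w^{\,k}\|\le(k+1)C_\Omega\|\nabla w^k\|$.
\end{lemma}
\begin{proof}
Let $c=\|w\|_k\ge\ol w$. As $c^k$ is the average of $w^k$, we have $\|w^k-c^k\|\le C_\Omega\|\nabla w^k\|$. By convexity and \eqref{elem},
\[
0\le c^k-\ol w^{\,k}\le k\iO c^{k-1}(c-w)\le k\iO|c^k-w^k|\le k\|w^k-c^k\|.
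\]
The triangle inequality gives the claim.
\end{proof}

\begin{lemma}[Entropy-entropy production inequality]\label{eep}\hfill\\
Let $u:\Omega\to[0,K]^S$ satisfy \eqref{cons} and $u^k\in H^1(\Omega)^S$. Then $E[u]\le K_1D[u]$, where
\[
K_1=L^2\big(1+S(k+1)^2C_\Omega^2\big)\sum_{i=1}^Su_{i,\infty},\qquad L=\max_iu_{i,\infty}^{-k}+k\nu K^{k\nu}\rho^{-k},\qquad\rho=a_\infty^\alpha=b_\infty^\beta.
\]
\end{lemma}
\begin{proof}
We begin with a sign argument from \cite{FT17,FT18}, also used in \cite[Section 4]{FLT}. Put $\xi_i=(\ol u_i/u_{i,\infty})^k$. By \eqref{cons}, either $\xi_1,\ldots,\xi_M\ge1\ge\xi_{M+1},\ldots,\xi_S$, or all these inequalities are reversed. Since $\alpha_i,\beta_j\ge1$, the number $1$ and every $\xi_i$ lie between the two monomials of $R(\xi)$. Hence
\begin{equation}\label{sign}
|\xi_i-1|\le|R(\xi)|=\rho^{-k}|R(\ol u^{\,k})|.
\end{equation}
The partial derivatives of $R$ are bounded by $\nu K^{k\nu}$ on $[0,K^k]^S$, and
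\[
|R(u^k)|=|(a^\alpha)^k-(b^\beta)^k|\le kK^{k\nu}|R(u)|.
\]
Therefore, at every point of $\Omega$,
\begin{equation}\label{lip}
|R(\ol u^{\,k})|\le k\nu K^{k\nu}\Big(|R(u)|+\sum_{j=1}^S|u_j^k-\ol u_j^{\,k}|\Big).
\end{equation}
Combining \eqref{elem}, \eqref{sign} and \eqref{lip}, we obtain the pointwise estimate
\[
\Big|\frac{u_i}{u_{i,\infty}}-1\Big|\le\Big|\frac{u_i^k}{u_{i,\infty}^k}-1\Big|\le\frac{|u_i^k-\ol u_i^{\,k}|}{u_{i,\infty}^k}+|\xi_i-1|\le L\Big(|R(u)|+\sum_{j=1}^S|u_j^k-\ol u_j^{\,k}|\Big).
\]
Lemma \ref{poincare} and the Cauchy--Schwarz inequality now give
\[
\|u_i/u_{i,\infty}-1\|^2\le L^2\big(1+S(k+1)^2C_\Omega^2\big)D[u].
\]
It remains to note that $E[u]\le\sum_iu_{i,\infty}\|u_i/u_{i,\infty}-1\|^2$, because $r\ln r-r+1\le(r-1)^2$.
\end{proof}

\begin{lemma}[Dissipation of the entropy]\label{law}\hfill\\
Every weak solution of \eqref{R} satisfies, for $0\le s<t$,
\[
E[u(t)]+K_2\int_s^tD[u]\le E[u(s)],\qquad K_2=\min\Big\{\frac1{(K+1)^\nu},\ \frac{\min_id_i}{k^2(K+1)^{2k}}\Big\}.
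\]
\end{lemma}
\begin{proof}
For $0<\eps\le1$, we apply Lemma \ref{energy} with
\[
H(r)=h_i(r+\eps),\qquad G(r)=\frac{\min\{r,K\}^k}{k(K+1)^k}.
\]
Condition \eqref{GH} holds since $H''(r)=1/(r+\eps)$ and $r^{2k-2}\le(K+1)^{2k-1}r^{m_i-1}$ for $r\le K$. As $a_\infty^\alpha=b_\infty^\beta$, the reaction terms add up to
\[
-R(u)\ln\frac XY,\qquad\text{where}\quad X=\prod_{i=1}^M(a_i+\eps)^{\alpha_i},\quad Y=\prod_{j=1}^N(b_j+\eps)^{\beta_j}.
\]
Uniformly on $[0,K]^S$, we have $R(u)=X-Y+O(\eps)$ and $\ln(X/Y)=O(1+|\ln\eps|)$. Together with $(X-Y)\ln(X/Y)\ge(X-Y)^2/\max\{X,Y\}$, this gives
\[
-R(u)\ln\frac XY\le-\frac{R(u)^2}{(K+1)^\nu}+O\big(\eps(1+|\ln\eps|)\big).
\]
Now sum \eqref{en} over $i$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $E(t)=E[u(t)]$ and $\omega=K_2/K_1$. Lemmas \ref{eep} and \ref{law} give
\[
E(t)+\omega\int_s^tE\le E(s),\qquad0\le s<t.
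\]
Thus $E$ is nonincreasing and $(1+\omega(t-s))E(t)\le E(s)$. Dividing $[0,t]$ into $l$ equal parts and letting $l\to\infty$, we get $E(t)\le e^{-\omega t}E(0)$. Since $h_i''\ge1/K$ on $(0,K]$, Taylor's formula shows that $|r-u_{i,\infty}|^2\le2Kh_i(r)$ on $[0,K]$. Using also $|u_i-u_{i,\infty}|\le K$, we conclude that
\begin{equation}\label{final}
\sum_{i=1}^S\|u_i(t)-u_{i,\infty}\|_p\le S\big(2K^{p-1}E[u_0]\big)^{1/p}e^{-\omega t/p},\qquad\omega=\frac{K_2}{K_1},
\end{equation}
for $p\ge2$. For $p<2$ we use $\|\cdot\|_p\le\|\cdot\|_2$.
\end{proof}

\begin{remark}[Dependence of the rate on the initial data]
The rate in \eqref{final} depends on $\|u_0\|_\infty$ through $K$. As in the proof in \cite{FLT}, one can have a rate that depends on $u_0$ only through the masses. Indeed, the constant in \eqref{contract} involves $u_0$ only through $\ol Z(0)=\sum_i\lambda_iu_{i,\infty}$, and $I_l\le1+2C$ for $l\ge s_0:=\lceil\log_2(1+I_0)\rceil$. Repeat the proof of Theorem \ref{T1} with $A=1$, restricting the supremum in $\Lambda(q_l)$ to $s\ge s_l$, where $s_{l+1}=s_l+1/q_l$. In Step 1, choose $\tau\in[s-1/q_l,s]$ with $\|v_i(\tau)\|_{q_l}^{q_l}\le q_l\Lambda(q_l)$, which still gives \eqref{gain}. The resulting bound $K$ depends on $u_0$ only through the masses and holds after the explicit time $s_0+\sum_l1/q_l<\infty$. The present section can then be applied from that time on.
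\end{remark}

\section{Proof of Lemma \ref{energy}: testing weak solutions}\label{sec:test}
Fix $i$ and write $w=u_i$, $\mu=m_i$, $g=f_i(u)$, $\Phi(r)=|r|^{\mu-1}r$ and $Q=\Omega\times(s,t)$. We use the following classical fact, see \cite[Chapter 11]{Vaz07} or \cite{AL83}. Given a bounded initial value at time $s$ and $\tilde g\in L^\infty(Q)$, there is a function $v\in L^\infty(Q)$ with this initial value such that $\Phi(v)\in L^2(s,t;H^1(\Omega))$, $\partial_tv\in L^2(s,t;H^1(\Omega)')$ and, at almost every time,
\begin{equation}\label{scalar}
\langle\partial_tv,\phi\rangle+d_i\iO\nabla\Phi(v)\cdot\nabla\phi=\iO\tilde g\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}

\begin{proof}[Proof of Lemma \ref{energy}]
\noindent{\bf Step 1 (Approximation by bounded solutions).} Let $w_\eps$, $\zeta_\eps$ and $g_\eps$ be the images of $w$, $w^\mu$ and $g$ under the smoothing $z\mapsto\frac1\eps\int_0^\eps P_\eps z(\cdot+h)\,dh$. They are bounded on $Q$. By Lemma \ref{duality} and the definition of weak solutions,
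\begin{equation}\label{conv}
\begin{gathered}
w_\eps\to w\ \text{ in } L^{\mu+1}(Q),\qquad\zeta_\eps\to w^\mu\ \text{ in } L^{(\mu+1)/\mu}(Q),\\
g_\eps\to g\ \text{ in } L^1(Q),\qquad w_\eps(s)\to w(s)\ \text{ in } L^1(\Omega).
\end{gathered}
\end{equation}
By \eqref{reg}, $\partial_tw_\eps-d_i\Delta\zeta_\eps=g_\eps$ and $\nabla\zeta_\eps\cdot\vec n=0$. Let $v_\eps$ solve \eqref{scalar} with $\tilde g=g_\eps$ and $v_\eps(s)=w_\eps(s)$. Subtracting the two equations and integrating in time, we get
\[
\iO(v_\eps-w_\eps)(\tau)\,\phi=-d_i\iO\nabla Y(\tau)\cdot\nabla\phi,\qquad Y(\tau)=\int_s^\tau\big(\Phi(v_\eps)-\zeta_\eps\big).
\]
As in Oleinik's uniqueness proof (see \cite[Chapter 5]{Vaz07}), the choice $\phi=\partial_\tau Y$ gives
\[
\int_Q(v_\eps-w_\eps)\big(\Phi(v_\eps)-\zeta_\eps\big)=-\frac{d_i}2\|\nabla Y(t)\|^2\le0.
\]
By Young's inequality and \eqref{conv}, $v_\eps$ is bounded in $L^{\mu+1}(Q)$. We may therefore replace $w_\eps$ and $\zeta_\eps$ by their limits with an error $o(1)$, and obtain
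\[
2^{1-\mu}\int_Q|v_\eps-w|^{\mu+1}\le\int_Q(v_\eps-w)\big(\Phi(v_\eps)-\Phi(w)\big)\le o(1).
\]
Along a sequence $\eps\to0$, it follows that $v_\eps\to w$ a.e.\ in $Q$ and $v_\eps(\tau)\to w(\tau)$ in $L^1(\Omega)$ for a.e.\ $\tau$.

\medskip
\noindent{\bf Step 2 (Truncated test functions).} Let $\chi_l$ be the indicator function of $\{r\in[1/l,l]:H''(r)\le l\}$. Define $H_l$ and $G_l$ on $\mathbb R$ by
\[
H_l''=\chi_lH'',\qquad G_l'=\chi_lG',\qquad H_l(0)=H(0),\quad H_l'(0)=H'(0),\quad G_l(0)=0.
\]
Then $H_l'=\varphi_1\circ\Phi$ and $G_l=\varphi_2\circ\Phi$ with bounded Lipschitz functions $\varphi_1,\varphi_2$, and \eqref{GH} implies $(\varphi_2')^2\le\varphi_1'$. Hence $H_l'(v_\eps)$ is admissible in \eqref{scalar}, and
\[
\nabla\Phi(v_\eps)\cdot\nabla H_l'(v_\eps)\ge|\nabla G_l(v_\eps)|^2.
\]
The time derivative is treated as in \cite{AL83}. Extend $v_\eps$ by $w_\eps(s)$ before time $s$. By convexity,
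\[
H_l(v_\eps(\tau))-H_l(v_\eps(\tau-h))\le\big(v_\eps(\tau)-v_\eps(\tau-h)\big)H_l'(v_\eps(\tau)).
\]
We divide by $h$, integrate, let $h\to0$ and use \eqref{scalar}. For a.e.\ $\tau\in(s,t)$, this gives
\[
\iO H_l(v_\eps(\tau))+d_i\int_s^\tau\|\nabla G_l(v_\eps)\|^2\le\iO H_l(w_\eps(s))+\int_s^\tau\!\!\iO g_\eps H_l'(v_\eps).
\]

\medskip
\noindent{\bf Step 3 (Passage to the limit).} The function $H_l$ is Lipschitz, and $H_l'$ and $G_l$ are bounded and continuous. By Step 1 and weak lower semicontinuity of the gradient term, we can let $\eps\to0$. Since $w$ is continuous in $L^1(\Omega)$, we can then let $\tau\uparrow t$. This proves \eqref{en} for $H_l$ and $G_l$. As $l\to\infty$, we have $H_l\uparrow H$, $H_l'\uparrow H'$ and $G_l\uparrow G$ on $[0,\infty)$, with $|H_l'|\le|H'(0)|+|H'|$. Monotone and dominated convergence, together with lower semicontinuity once more, yield \eqref{en}.
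\end{proof}

\end{document}
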